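# FN-2HDM with Arbitrary Charges: When Is Natural Flavor Conservation Unavoidable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Two Higgs Doublet Models (2HDMs) with a Froggatt-Nielsen (FN) symmetry, allowing fermion charges of any size and sign. Let the charges of the doublets differ by $\Delta$, and let the flavor changing quark couplings lie a factor $\epsilon^K$ below their FN estimate. We prove that for $K>\max(2,\Delta-8)$ the quark sector must have approximate Natural Flavor Conservation (NFC) of Type II, with one of only two charge assignments. Both thresholds are sharp. At $K=\Delta-8$ we find a Type I model, optimal for $\Delta\ge10$, which also works when one vacuum expectation value is induced. Leptons need not obey NFC: each of $e,\mu,\tau$ can take its mass from either doublet.

## 1 Introduction

In the FN mechanism [1,2], small fermion masses and mixing angles are powers of a parameter $\epsilon$ that breaks a horizontal symmetry. The same selection rules limit the flavor changing couplings of additional scalars [3]. For a light second doublet this protection is insufficient, and NFC [4] is usually imposed as well.

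Dery and Nir [5] showed that the FN symmetry can do both jobs if the two doublets have different charges. For charges obeying certain sign conditions they obtained approximate NFC of Types II and IV, which share the same quark couplings. They also concluded that:

- Types I and III, where all quarks couple to one doublet, need a charge difference $\Delta>12$.
- Models with an induced vacuum expectation value (VEV) are not viable.
- Within each fermion sector, the diagonal couplings are nearly proportional to the masses.

Their NFC-like couplings have since been used as the prediction of the framework [6]. However, Ref. [5] gives sufficient conditions for NFC. Charges of mixed sign can also fit the flavor data [7], and the classifications of Abelian multi-Higgs models in Ref. [8] concern exact symmetries.

Here we prove the converse, with no sign conditions, and find the exact threshold at which it fails. We also revise the three conclusions above.

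Section 2 fixes the framework and Section 3 states the results. Section 4 discusses experimental constraints, Section 5 compares with other frameworks, and Section 6 concludes. Appendix A contains the proofs, and Appendix B verifies the explicit models.

## 2 The General Framework

The Yukawa interactions are
$$
\mathcal L_Y=\sum_{a=1,2}\left(Q\Phi_aY^u_a\bar U+Q\tilde\Phi_aY^d_a\bar D+L\tilde\Phi_aY^e_a\bar E\right).\tag{1}
$$
All fields have integer charges under $U(1)_H$, which is broken by one spurion $\epsilon\sim0.2$ of charge $-1$. We name the doublets so that $\tan\beta=v_2/v_1\sim\epsilon^{-T}$ with integer $T\ge0$. Using hypercharge and the overall sign of $H$, we set $H(\Phi_2)=0$ and $H(\Phi_1)=\Delta>0$. As in Ref. [5], $\epsilon_{\rm PQ}=\epsilon^\Delta$.

In each sector the dimensionless mass matrix is $M=M_1+M_2$, with $M_1=c_\beta Y_1$ and $M_2=s_\beta Y_2$. Setting $T_1=T$ and $T_2=0$, we have
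$$
(M_a)_{ij}=C^a_{ij}\,\epsilon^{N^a_{ij}},\qquad
N^a_{ij}=T_a+\begin{cases}|H(Q_i)+H(\bar U_j)+H(\Phi_a)|&\text{(up)},\\ |H(Q_i)+H(\bar D_j)-H(\Phi_a)|&\text{(down)},\end{cases}\tag{2}
$$
with independent complex $\mathcal O(1)$ coefficients $C^a_{ij}$.

We write $F\sim\epsilon^n$, or $\operatorname{ord}F=n$, if $\epsilon^n$ is the lowest power in $F$ whose coefficient does not vanish identically in the $C$'s. All statements thus concern tree level couplings without tuned cancellations.

A hat denotes the mass basis, $\hat M=V_L^\dagger MV_R={\rm diag}(y_1,y_2,y_3)$. In this basis the CP-odd scalar couples through
$$
Y_A=\cot\beta\,\hat M-\frac{\hat M_1}{s_\beta c_\beta}=-\tan\beta\,\hat M+\frac{\hat M_2}{s_\beta c_\beta}.\tag{3}
$$
The CP-even scalars couple through $Y_h=s_{\beta-\alpha}\hat M+c_{\beta-\alpha}Y_A$ and $Y_H=c_{\beta-\alpha}\hat M-s_{\beta-\alpha}Y_A$.

We require the observed quark hierarchies:
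$$
|V^{\rm CKM}_{kl}|\sim\epsilon^{|w_k-w_l|},\quad w=(3,2,0);\qquad
y_l\sim\epsilon^{n_l},\quad n=\begin{cases}(n_u,n_c,0)&\text{(up)},\\(n_b+4,n_b+2,n_b)&\text{(down)}.\end{cases}\tag{4}
$$
We allow any integers with $3\le n_c\le n_b+1$ and $n_u\ge n_c+2$. This includes the common choices $(n_u,n_c,n_b)=(8,4,3)$ and $(7,3,3)$. Numerical thresholds, such as those in the abstract, refer to the **benchmark** $(7,3,2)$ of Ref. [5].

The usual FN estimate of a coupling is $\epsilon^{X_{kl}}$, where
$$
X_{kl}=w_k+\omega_l,\qquad\omega_l=n_l-w_l.\tag{5}
$$
It is of order $y_l|V_{kl}|$ for $k<l$ and $y_l/|V_{lk}|$ for $k>l$. We define $K$ as the largest integer such that, in both quark sectors,
$$
(Y_A)_{kl}\lesssim\epsilon^{K+X_{kl}}\qquad(k\ne l).\tag{6}
$$
The Type II models of Ref. [5] have $K=\Delta$. The bound $\epsilon_{\rm PQ}\lesssim10^{-3}$ found there corresponds to $K\gtrsim4$.

## 3 2HDMs with Arbitrary FN Charges

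### 3.1 The Quark Yukawa Matrices

We identify charge assignments related by relabeling generations or by a baryon number shift. For $T=0$ we also identify those related by exchanging the doublets and reversing all charges.

**Theorem.** *Consider any charges and any $T$ for which Eq. (4) holds.*

*(a) One has $K\le\Delta$. More precisely, $(Y_A)_{uc}\gtrsim\epsilon_{\rm PQ}\,y_c|V_{us}|$ or $(Y_A)_{ds}\gtrsim\epsilon_{\rm PQ}\,y_s|V_{us}|$.*

*(b) Suppose that*
$$
K>\max(2,\ \Delta-2n_c-2).\tag{7}
$$
*Then all quark couplings, including the diagonal ones, have the Type II form*
$$
(Y^u_A)_{kl}=\cot\beta\,y_l\delta_{kl}+\mathcal O(\epsilon^{K+X_{kl}}),\qquad
(Y^d_A)_{kl}=-\tan\beta\,y_l\delta_{kl}+\mathcal O(\epsilon^{K+X_{kl}}).\tag{8}
$$
*Moreover, $p\equiv n_b-T\ge0$, and the charges are*
$$
Q\,(z+1,\ z,\ 0),\qquad \bar U\,(n_u-1-z,\ n_c-z,\ 0),\qquad \bar D\,(\Delta+p+1,\ \Delta+p+2-z,\ \Delta+p+2-z),\tag{9}
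$$
*with $z=2$ (Model II) or $z=2p+2>2$ (Model II′).*

*(c) Neither threshold in Eq. (7) can be lowered. For every $T$ and every $\Delta>2n_c+2$ there is a Type I model with $K=\Delta-2n_c-2$. For $T=0$ and every $\Delta\ge2$ there is a model with $K=2$ and no approximate NFC.*

Nothing is assumed about the diagonal couplings in part (b). Their NFC form follows from the smallness of the off-diagonal ones.

Table 1 lists the models. Model II is the one found in Ref. [5], and part (a) shows that no other charges suppress flavor violation further. Model C shows that at $K=\Delta-8$ NFC itself can fail.

| Model | $Q$ | $\bar U$ | $\bar D$ | Mass from $\Phi_1$ | $K$ |
|---|---|---|---|---|---|
| II | $(3,2,0)$ | $(4,1,0)$ | $\Delta+(3,2,2)$ | $d,s,b$ | $\Delta$ |
| II′ | $(7,6,0)$ | $(0,-3,0)$ | $\Delta+(3,-2,-2)$ | $d,s,b$ | $\Delta-4$ |
| I | $(-3,-2,0)$ | $(10,-1,0)$ | $(-3,-2,-2)$ | none | $\Delta-8$ |
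| C | $(-3,6,0)$ | $(10,-9-\Delta,0)$ | $(-11,-2,-2)$ | $c$ | $\ge\min(8,\Delta-8)$ |
| U | $(3,2,0)$ | $(-10-\Delta,1,0)$ | $\Delta+(3,2,2)$ | $u,d,s,b$ | $2$ |

*Table 1: Benchmark models at $T=0$. We take $\Delta\ge7$ for II′, $\Delta\ge9$ for I and C, and $\Delta\ge2$ for U.*

Type I is costly because the Higgs charge enters the two quark sectors with opposite signs, while the charges of $Q$ are common to both. In one sector, therefore, the subleading Yukawa matrix must have an inverted hierarchy. Ref. [5] inverts the whole down matrix, which gives relative deviations from NFC as large as $\epsilon_{\rm PQ}/y_d^2$. Model I inverts only the charm and top columns:
$$
Y_2^u\sim\begin{pmatrix}\epsilon^7&\epsilon^4&\epsilon^3\\ \epsilon^8&\epsilon^3&\epsilon^2\\ \epsilon^{10}&\epsilon&1\end{pmatrix},\qquad
Y_1^u\sim\epsilon_{\rm PQ}\begin{pmatrix}\epsilon^7&\epsilon^{-4}&\epsilon^{-3}\\ \epsilon^8&\epsilon^{-3}&\epsilon^{-2}\\ \epsilon^{10}&\epsilon^{-1}&1\end{pmatrix},\qquad
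(Y_1^d)_{ij}\sim\epsilon_{\rm PQ}(Y_2^d)_{ij}.\tag{10}
$$
The largest relative deviation is now $\epsilon_{\rm PQ}/(y_c|V_{us}|)^2$, which is smaller by $\epsilon^4\approx1/600$. Model I is also optimal under the entry by entry definition of NFC used in Ref. [5].

**Proposition.** *Charges obeying Eq. (4), with $(Y_1)_{ij}\ll(Y_2)_{ij}$ for all entries of both quark sectors, exist if and only if $\Delta>2n_c+2$.*

For the benchmark, the minimal charge difference is thus 9 rather than 13.

Part (b) also extends to larger scalar sectors.

**Corollary.** *Take the benchmark exponents and any number of doublets, all with VEVs of order $v$. Let $\Delta$ be the largest difference between their charges, and let each of their mass basis Yukawa matrices obey the bound (6). If $K>\max(2,\Delta-8)$, then the up and down quarks take their masses from the two doublets at opposite ends of the charge range. The couplings of each sector to all other doublets are $\mathcal O(\epsilon^{K+X_{kl}})$.*

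### 3.2 The Lepton Yukawa Matrices

Part (b) has no leptonic analog if neutrinos are Majorana particles. Take $T=0$, any $\Delta$, and charged lepton exponents $n=(8,5,3)$. Choose any doublet $a_i\in\{1,2\}$ for each generation, and set
$$
\big(H(L_i),H(\bar E_i)\big)=\begin{cases}(-\Delta,\ 2\Delta+n_i),&a_i=1,\\(0,\ -n_i),&a_i=2.\end{cases}\tag{11}
$$
Every operator $L_iL_j\Phi_{a_i}\Phi_{a_j}$ is neutral. The neutrino mass matrix is therefore anarchic [9], and the lepton mixing angles are $\mathcal O(1)$.

Appendix B.3 shows that
$$
(Y_A^e)_{kl}=\xi_l\,y_l\,\delta_{kl}+\mathcal O(\epsilon_{\rm PQ}\,y_l),\qquad
\xi_l=\begin{cases}-\tan\beta,&a_l=1,\\ \cot\beta,&a_l=2.\end{cases}\tag{12}
$$
All eight choices suppress flavor violation at least as well as the models of Ref. [5], but only two of them obey NFC. If $a_e\ne a_\mu$, both $e\mu$ couplings have a further suppression:
$$
(Y_A)_{e\mu},\ (Y_A)_{\mu e}\lesssim\epsilon_{\rm PQ}\,y_\mu\,\max(\epsilon_{\rm PQ},\,m_e/m_\mu).\tag{13}
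$$

### 3.3 The Scalar Potential

The potential has the approximate Peccei-Quinn symmetry described in Ref. [5]. It affects $K$ only through $T$.

**Case A: two VEVs in the symmetry limit.** Here $T=0$, and all the models above are available.

**Case B: one induced VEV.** With $m_{12}^2\sim\epsilon_{\rm PQ}v^2$ one has $T=\Delta$ and $c_{\beta-\alpha}\sim\epsilon_{\rm PQ}$ [5]. The proof of part (b) gives $K\le\Delta-2T$, so Eq. (7) cannot hold. Model I, however, works for every $T$.

Hence, for the benchmark, Case B admits a given suppression $K\ge3$ if and only if
$$
\Delta\ge K+8.\tag{14}
$$
The extra doublet of Model I is then almost inert. Its largest quark coupling is the flavor changing one, $(Y_A)_{uc}\sim\epsilon^{\Delta-4}$.

## 4 Experimental Constraints

### 4.1 Bounds on Flavor Changing Couplings

Table 2 compares the two Type I constructions. We set $\epsilon=0.2$, omit $\mathcal O(1)$ factors, and use the sensitivities quoted in Ref. [5], so that both models face the same test.

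| Coupling | Type I of Ref. [5], $\Delta=13$ | Model I, $\Delta=12$ | Sensitivity |
|---|---|---|---|
| $Y_{uc}$ | $10^{-12}$ | $3\times10^{-6}$ | $10^{-5}$ |
| $Y_{ds}Y_{sd}$ | $7\times10^{-12}$ | $2\times10^{-24}$ | $10^{-13}$ |

*Table 2: Orders of magnitude of the couplings that drive $D$ and $K$ mixing.*

The earlier example exceeds the kaon limit. Model I satisfies both limits with a smaller charge difference, in either Case A or Case B. Each further unit of $\Delta$ reduces its $D$ mixing amplitude by a factor of 25.

The two-loop $\mu\to e\gamma$ amplitude is linear in the $e\mu$ couplings. For $a_e\ne a_\mu$ and $\Delta\ge3$, Eq. (13) reduces it by a factor of order $m_e/m_\mu$ relative to Ref. [5].

### 4.2 The Charged Higgs Mass

For Type II quark couplings, $\bar B\to X_s\gamma$ requires $m_{H^\pm}>670$ GeV at 95% C.L. [10]. By part (b), this bound applies, up to the small corrections in Eq. (8), to every benchmark model with $\Delta\le10$ and $K\ge3$.

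In Model I the charged Higgs–top loop falls as $\cot^2\beta$, so it sets no such absolute limit.

## 5 Comparison to Other Flavor Frameworks

For a fermion that takes its mass from $\Phi_2$, the normalized light Higgs coupling is $s_{\beta-\alpha}+c_{\beta-\alpha}\cot\beta$. For $\Phi_1$ it is $s_{\beta-\alpha}-c_{\beta-\alpha}\tan\beta$. The normalized $\mu$ and $\tau$ couplings in Eq. (11), or the $c$ and $t$ couplings in Model C, can therefore differ by $c_{\beta-\alpha}/(s_\beta c_\beta)$. There is no factor of $\epsilon_{\rm PQ}$ in this difference. Observing it would rule out NFC while leaving the FN-2HDM viable.

Diagonal but non-universal couplings are known as an ansatz [11]. The muon-specific pattern was obtained from a $Z_4$ symmetry in Ref. [12], with a scalar triplet added for neutrino mixing. Non-proportional lepton couplings also appear in a $U(1)\times U(1)$ model built for large $h\to\tau\mu$ [13]. In Eq. (11) a single $U(1)$ gives the coupling pattern, the mass hierarchy and the large mixing.

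Model U resembles the variant axion models [14]. Model C uses the idea of quark alignment [15]: its Cabibbo angle arises almost entirely in the down sector.

Our hypothesis (6) asks, as in Ref. [5], for a common suppression of all off-diagonal quark couplings. Experiment allows some third generation couplings to be larger. Models that exploit this, such as those of Branco, Grimus and Lavoura [16], lie outside part (b).

## 6 Discussion and Conclusions

For the benchmark exponents, our results are the following:

- For $\Delta\le10$, suppressing the flavor changing quark couplings by $\epsilon^3$ or more forces Type II quark couplings. For larger $\Delta$ the same holds whenever $K>\Delta-8$.
- Only two quark charge assignments occur in this range, and the range cannot be enlarged.
- The best Type I model deviates from NFC by $\epsilon_{\rm PQ}/(y_c|V_{us}|)^2$. It makes an induced VEV compatible with small flavor violation.
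- Charged leptons admit all eight assignments to the two doublets, together with anarchic neutrino masses.

We have not classified the models outside the range (7), imposed anomaly cancellation, or performed a numerical fit.

## Appendix A: Derivation of the Bounds

### A.1 Consequences of the Flavor Data

We work in one quark sector, near a generic point in coefficient space. Let ${\rm cof}\,M$ be the cofactor matrix. The matrices $\epsilon^{-n_3}M$ and $\epsilon^{-n_2-n_3}{\rm cof}\,M$ have rank one at $\epsilon=0$. Their leading singular vectors are therefore real analytic in $(\epsilon,C)$, and hence so are $V_L$ and $V_R$. We fix the phases of $V_{L,R}$ as functions of $M$.

Orders add under multiplication, and **differentiation with respect to the coefficients cannot lower an order**. Since the coefficients are independent, the order of a minor of $M$ is the lowest order of its terms.

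Define
$$
N_{ij}=\min_aN^a_{ij},\qquad L_{ik}=\operatorname{ord}(V_L)_{ik},\qquad R_{jl}=\operatorname{ord}(V_R)_{jl}.
$$
Label the $Q_i$ so that $L_{ii}=0$ in the up sector. By Eq. (4), the same holds in the down sector.

For a derivative $\partial$ along the coefficients of one sector, set $A=V_L^\dagger\partial V_L$, $B=V_R^\dagger\partial V_R$ and $E=V_L^\dagger(\partial M)V_R$. For the holomorphic derivative $\partial/\partial C^a_{ij}$, perturbation theory for $MM^\dagger$ and $M^\dagger M$ gives
$$
A_{kl}=\frac{y_lE_{kl}}{y_l^2-y_k^2},\qquad B_{kl}=\frac{y_kE_{kl}}{y_l^2-y_k^2}\quad(k\ne l),\qquad \partial y_l^2=y_lE_{ll},\tag{A1}
$$
with $\operatorname{ord}E_{kl}=L_{ik}+N^a_{ij}+R_{jl}$.

**Lemma 1.** *Eq. (4) implies $\operatorname{ord}A_{kl}\ge|w_k-w_l|$ and $L_{ik}\ge|w_i-w_k|$. In addition,*
$$
N_{ij}+R_{jl}\ge X_{il}\quad(i\le l),\qquad \min_j(N_{ij}+R_{jl})\le n_l+L_{il},\tag{A2}
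$$
$$
N_{ij}\ge n_3+w_i\quad\text{(the row bound)},\qquad R_{j3}=0\iff N_{3j}=n_3.\tag{A3}
$$

*Proof.* Let $V$ be the CKM matrix. Then $A=V^\dagger\partial V$ in the down sector and $A=-(\partial V)V^\dagger$ in the up sector. This bounds $A$.

Rephasing row $i$ of one sector gives $|A_{kl}|=|(V_L)_{ik}(V_L)_{il}|$ for $k\ne l$. Taking $k=i$ bounds $L$.

The first part of (A2) is (A1) with $k=i$. The remaining statements follow from $MV_R=V_L\hat M$ and $M=V_L\hat MV_R^\dagger$, using $\omega_l\ge n_3$. ∎

Unitarity now gives $L_{12}=1\iff L_{21}=1$ and $L_{23}=2\iff L_{32}=2$. It also shows that $L_{31}=3$ requires $L_{13}=3$ or $L_{12}=1$.

The orders of $V_{us}$ and $V_{cb}$ require $L_{12}=1$ in some sector and $L_{23}=2$ in some sector. The order of $V_{td}$ requires
$$
L^u_{13}=3,\qquad\text{or}\quad L^u_{23}=2\ \text{ and }\ L^d_{21}=1,\qquad\text{or}\quad L^d_{31}=3.\tag{A4}
$$

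Up to a phase, ${\rm cof}\,M=V_L^*\,{\rm diag}(y_2y_3,y_1y_3,y_1y_2)\,V_R^T$. Let $m_{ik}$ be the lowest order of a $2\times2$ minor in rows $i,k$. The row norms of ${\rm cof}\,M$ give
$$
m_{23}=n_2+n_3,\qquad m_{13}\ge n_2+n_3+1,\qquad m_{12}\le n_2+n_3+L_{31}.\tag{A5}
$$
Likewise, $R_{j1}=0$ exactly when column $j$ of ${\rm cof}\,M$ has order $n_2+n_3$.

### A.2 Consequences of Small Flavor Violation

Put $x_i=H(Q_i)$, and let $\bar a$ be the doublet other than $a$. Eq. (2) can be written as
$$
N^a_{ij}=T_a+|q|,\qquad N^{\bar a}_{ij}=T_{\bar a}+|q+\Delta|,\qquad q=\sigma_a(x_i-\rho^a_j).\tag{A6}
$$
We call the integer $\rho^a_j$ the *center* of column $j$ for doublet $a$. The orientations are $\sigma_2=-\sigma_1=+1$ in the up sector, and the opposite in the down sector. Both $N^a$ and $N$ obey
$$
|N_{ij}-N_{kj}|\le|x_i-x_k|.\tag{A7}
$$

Let $\kappa^a_l=(\hat M_a)_{ll}/y_l$. By (A1) these fractions have non-negative order, and they sum to one. Call $a$ a *carrier* of generation $l$ if $\operatorname{ord}\kappa^a_l=0$. Each generation has at least one carrier. At leading order,
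$$
\kappa^a_3=\frac{\sum_j(M_a)_{3j}M_{3j}^*}{\sum_j|M_{3j}|^2},
$$
so any doublet with $N^a_{3j}=n_3$ is a carrier of generation 3.

Call a pair $(i,l)$ *admissible* in either of two cases:

- $i\ne l$. We then set $k=i$.
- $i=l$, and $L_{lk}=w_k-w_l$ for some $k<l$.

Define the *excess* of the coupling $C^a_{ij}$ in generation $l$ by
$$
\nu^a=N^a_{ij}+R_{jl}-X_{il}.
$$
For an admissible pair, $\operatorname{ord}E_{kl}=X_{kl}+\nu^a$. We call the coupling *leading* if the pair is admissible and $\nu^a=0$.

**Lemma 2.** *Let $(i,l)$ be admissible.*

*(i) One has $\operatorname{ord}(\hat M_1)_{kl}\le X_{kl}+\max(\nu^1,\nu^2)$. Hence $\max(\nu^1,\nu^2)\ge K+T$.*

*(ii) If $K>0$ and $g$ is a carrier of generation $\max(i,l)$, then $\nu^{\bar g}\ge K+T$.*

*(iii) If $0\le\nu^a<K$, then $a$ is the only carrier of that generation, and*
$$
K\le\Delta-2T_a+\nu^a\quad(q\ge0),\qquad K\le\Delta-2N^a_{ij}+\nu^a\quad(q\le0).\tag{A8}
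$$

*Proof.* By Eqs. (3) and (6), each off-diagonal entry $(\hat M_a)_{kl}$ has order at least $K+T+X_{kl}$.

(i) Shift $(M_1)_{ij}$ and $(M_2)_{ij}$ by opposite multiples of $\epsilon^{\max_aN^a_{ij}}$. This leaves $M$, $V_L$ and $V_R$ unchanged. The derivative of $(\hat M_1)_{kl}$ along this shift has exactly the stated order.

(ii) Differentiate with respect to $C^{\bar g}_{ij}$, so that $\partial\hat M_g=-A\hat M_g+\hat M_gB$. With $r$ the index other than $k$ and $l$,
$$
\partial(\hat M_g)_{kl}=-E_{kl}\frac{\kappa_l^gy_l^2-\kappa_k^gy_k^2}{y_l^2-y_k^2}+(B_{ll}-A_{kk})(\hat M_g)_{kl}-A_{kr}(\hat M_g)_{rl}+(\hat M_g)_{kr}B_{rl}.
$$
The fraction has order zero, because $g$ carries the heavier generation. The left side and the two middle terms have order at least $K+T+X_{kl}$, by Lemma 1.

For the last term, use $\operatorname{ord}B_{rl}\ge\operatorname{ord}E_{rl}-n_r$ and $L_{ik}=w_k-w_i$. Its order is at least
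$$
\operatorname{ord}E_{kl}+K+T+(L_{ir}+w_i-w_r)>\operatorname{ord}E_{kl}.
$$
It therefore cannot cancel the first term, and so $\operatorname{ord}E_{kl}\ge K+T+X_{kl}$.

(iii) The first claim follows from (ii). From (i) and (A6),
$$
|q+\Delta|-|q|\ge K-\nu^a+2T_a>0.
$$
The left side is thus $\Delta$ for $q\ge0$ and $\Delta-2|q|$ for $q\le0$. This gives (A8). ∎

**Proof of part (a).** In a sector with $L_{12}=1$, (A2) gives a coupling in row 1 with zero excess in generation 2. The excess of the other doublet is at most $\Delta+T$. Apply Lemma 2(i) and Eq. (3). ∎

### A.3 Proof of Part (b)

Assume Eq. (7). By (A8),
$$
\text{every leading coupling with }N^a_{ij}\ge n_c+1\text{ has }q>0.\tag{A9}
$$
This covers all leading couplings in rows 1 and 2 of the down sector, since $n_b+2\ge n_c+1$.

We will also use the following observation. Suppose that $L_{i3}=w_i$ for $i=1$ or $2$. By (A2) and (A3), some coupling has $N^a_{ij}=n_3+w_i$ and $R_{j3}=0$. It is leading, so $a$ is the only carrier of generation 3, and therefore $N^a_{3j}=n_3$. In the up sector $n_3=0$, so
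$$
L^u_{i3}=w_i\ \Longrightarrow\ |x_i-x_3|=w_i.\tag{A10}
$$
When $|x_i-x_3|=w_i$, every down coupling with $N^a_{3j}=n_b$ has $N^a_{ij}=n_b+w_i$, by (A7) and the row bound.

**Step 1: the charges of $Q_2$ and $Q_3$.** Some sector has $L_{23}=2$. In either case, the observation gives a down column and a doublet $a$ with $N^a_{2j}=n_b+2$ and $N^a_{3j}=n_b$. The row 2 coupling is leading. Hence $a$ is the only carrier of $b$, and this coupling has $q>0$.

Shift the charge axis, and reflect it if needed, so that this center is at 0 and has orientation $+1$. With $p=n_b-T_a\ge0$,
$$
x_2=p+2,\qquad x_3=\pm p.
$$
From now on $a$ denotes this doublet. The orientation is $+1$ for $a$ in the down sector and for $\bar a$ in the up sector.

**Step 2: the charge of $Q_1$.** By (A4) and unitarity, $L^u_{13}=3$, $L^d_{13}=3$ or $L^d_{12}=1$. Each case gives a down coupling with $N^g_{1j}=n_b+3$.

By (A2), such a coupling has $R_{j1}>0$, so $R_{j3}=0$ or $R_{j2}=0$. It is therefore leading, and has $q>0$.

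- *Suppose $R_{j3}=0$.* Then $g=a$ and $N^a_{3j}=n_b$. The center $\rho$ is $0$ or $2x_3$, and $x_1=\rho+p+3$. If $\rho=2p>0$, then $|x_2-\rho|<p+2$. If $\rho=-2p<0$, then $|x_1|<p+3$. Both violate the row bound, so $\rho=0$.
- *Suppose $R_{j3}>0$.* Then $R_{j2}=0$. Expanding $M=V_L\hat MV_R^\dagger$ shows that $N_{2j}=n_b+2$ and $L_{12}=1$. The row 2 coupling is thus leading as well. Both couplings belong to the only carrier of $s$, and both have $q>0$, so $|x_1-x_2|=1$. The value $x_1=p+1$ violates the row bound for the column of Step 1.

In both cases $x_1=p+3$. Put $z=x_2-x_3\in\{2,2p+2\}$.

If $z>2$, then (A10) and (A4) give $L^d_{32}=2$ and $L^d_{31}=3$. The row 3 coupling of Step 1 is then leading, with $q=-p$. By (A8),
$$
K\le\Delta-2n_b\qquad(z>2).\tag{A11}
$$

**Step 3: the down singlets.** By (A2), some coupling has $N^g_{2j}=n_b+2$ and $R_{j2}=0$. By (A7) and the row bound, $N^g_{1j}=n_b+3$, so its center lies to the left of $x_1$. The row 1 coupling is leading, and (A9) forces $g=a$. Thus $a$ is also the only carrier of $s$. It follows that every coupling with $N^g_{1j}=n_b+3$ belongs to $a$ and has center 0.

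Two columns have $N_{1j}=n_b+3$. For $z=2$ this follows from $m_{23}=2n_b+2$, the row bound and (A7). For $z>2$ it follows in the same way from $m_{12}\le2n_b+5$. Label these columns 2 and 3. Both have orders $(n_b+3,n_b+2,n_b)$ and $R_{j1}>0$, so $R_{11}=0$.

The determinant has order $3n_b+6$. Hence $N_{i1}\ge X_{i1}$ for all $i$, with equality for some row and some doublet. If that row is row 1, the same doublet has excess 0 or 2 in row 2. In every case Lemma 2(iii) shows that the doublet is $a$.

Its center lies at distances at least $(p+4,p+3,p+1)$ from $(x_1,x_2,x_3)$, with at least one equality. The center is therefore an endpoint of the forbidden interval
$$
(x_3-p-1,\ 2p+7).
$$
The right endpoint gives $q<0$, $N^a_{21}=n_b+5$ and $\nu^a=2$ in row 2. Then $K\le\Delta-2n_b-8$, contradicting Eq. (7). So the center is $x_3-p-1$.

**Step 4: the up singlets.** Choose an up coupling with $N^g_{3j}=0$, and label its column 3. Then $T_g=0$, the center is $x_3$, and $g$ carries the top.

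Suppose first that $z>2$ and $g=a$. Then $z=2n_b+2$, and the center of $\bar a$ is $x_3+\Delta$. Lemma 2(ii) in row 1 gives
$$
|\Delta-2n_b-3|\ge K+3.
$$
By (A11), $\Delta\ge2n_b+3$. Thus $K\le\Delta-2n_b-6$, contradicting Eq. (7).

Hence $z=2$ or $g=\bar a$. In either case column 3 has orders $(z+1,z,0)$.

By (A7), the minor in rows 2, 3 and columns $j,3$ has order $N_{2j}$. The remaining minor in these rows has order at least $\min(N_{21},N_{22})$. By (A5), we can label the columns so that $N_{22}=n_c$. The bound on $m_{13}$, with (A7), then gives $N_{12}=n_c+1$.

Subtract $(z+1,z,0)$ from every column of $N$. By (A7), the resulting entries are non-decreasing down each column, and each diagonal entry is minimal in its column. The diagonal term thus fixes the order of the determinant, so $N_{11}=n_u$.

The cofactor of $M_{11}$ has order $n_c$, so $R_{11}=0$. Also $R_{21}>0$ and $R_{33}=0$, which by unitarity give $R_{22}=0$.

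Consider the doublet that gives $N_{22}=n_c$. Its coupling in row 1 is leading, and its center lies to the left of $x_1$. By (A9) this doublet is $\bar a$, which is then the only carrier of charm.

Now suppose that $z=2$ and $g=a$. Then $T_{\bar a}=T\le n_c$ and $N^{\bar a}_{32}=T+|n_c-2-T|$. Lemma 2(ii) gives
$$
K\le|n_c-2-T|-(n_c-2)\le1,
$$
a contradiction. Thus $g=\bar a$ in all cases, and $T_{\bar a}=0$.

Finally, the doublet that gives $N_{11}=n_u$ has excess 0 or 2 in row 2, so it is $\bar a$. If its center were $x_1+n_u$, then (A8) would give $K\le\Delta-2n_u$, contradicting Eq. (7). Its center is therefore $x_1-n_u$.

Since $T_{\bar a}=0$, we may take $\bar a=2$ and $a=1$. The centers found above are exactly those of Eq. (9).

**Step 5: the diagonal couplings.** Applying (A8) to the coupling of Step 1 gives $K\le\Delta-2T$.

Let $W$ be the non-carrier doublet of a sector. We claim that $\nu^W\ge K+T$ for all $i,j,l$. For $i\ne l$ this is Lemma 2(ii). The charges (9) give $N^W_{1j}=N^W_{2j}+1$, so the excess is the same in rows 1 and 2. This covers $i=l=1,2$.

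For $i=l=3$, let $q$ refer to the carrier's coupling in position $(3,j)$.

- If $q\ge0$, then $N^W_{3j}\ge n_3+\Delta-T\ge n_3+K+T$.
- If $q<0$ in the down sector, then $z>2$. The pair $(3,3)$ is admissible, and Lemma 2(ii) applies.
- If $q<0$ in the up sector, then $j\ne3$ and $R_{jj}=0$. Lemma 2(ii) with $l=j$ gives $N^W_{3j}\ge K+T$.

This proves the claim. Since $L_{ik}+X_{il}\ge X_{kl}$, every entry $(\hat M_W)_{kl}$ has order at least $K+T+X_{kl}$. Eq. (8) follows from Eq. (3). ∎

### A.4 Proofs of the Proposition and the Corollary

**Proposition.** Entry by entry dominance of $\Phi_2$ means that $\Delta>-2q_{ij}$ for each of its couplings. The two sectors have opposite orientations, so one of them has $q_{1j}\le q_{2j}$ for all $j$.

In that sector there are columns $j\ne j'$ with $N_{2j}+N_{3j'}=m_{23}$ and $N_{2j}\ge n_c$. In the down sector this follows from the row bound. In the up sector, take $j'$ to be a column centered at $x_3$, and use the minor argument of Step 4.

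By (A5), $|q_{1j}|\ge|q_{2j}|+1$. Hence $q_{1j}\le-(n_c+1)$, and $\Delta>2n_c+2$. Model I proves the converse. ∎

**Corollary.** Lemma 1 is unchanged. Lemma 2(i) holds for every pair of doublets, and Lemma 2(ii) for every doublet other than $g$.

Consider a leading coupling with $N^a_{ij}\ge n_c+1$. Applying (A8) to each pair shows that all other centers of its column lie on the side of $\rho^a_j$ away from $x_i$, at distance at least $K$. So $a$ has extreme charge and $q>0$.

Let $\bar a$ be the opposite extreme. Steps 1–3 and 5 then carry over, with $\Delta$ replaced in Step 5 by the relevant charge spacing. Step 4 carries over once the case $z=6$, $g\ne\bar a$ is excluded.

In that case Lemma 2(ii) gives $N_{23}\ge5$. Since $L^u_{23}>2$, all entries of row 2 have order at least 3. By (A5), another column has $N_{22}=3$ and $N_{12}=4$. As in Step 4, $R_{22}=0$ and this coupling belongs to $\bar a$. Then $N^{\bar a}_{32}=3$, with excess $2<K$. This contradicts Lemma 2(ii), because $g$ carries the top. ∎

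## Appendix B: Explicit Models

### B.1 Bounds on the Rotations

**Lemma 3.** *Let $M$ have singular values of orders $n_1>n_2>n_3$, with $\operatorname{ord}M_{33}=n_3$ and $\operatorname{ord}({\rm cof}\,M)_{11}=n_2+n_3$. Let $\ell_{ik}\ge0$ be symmetric, vanish on the diagonal and obey the triangle inequality.*

*Suppose that in each column of $\epsilon^{-n_3}M$ and of $\epsilon^{-n_2-n_3}{\rm cof}\,M$, the orders in rows $i$ and $k$ add up to at least $\ell_{ik}$. Then $L_{ik}\ge\ell_{ik}$. The transposed statement bounds $R$.*

*Proof.* Matrices whose entries have orders at least $\ell_{ik}$ form an algebra, which contains $\epsilon^{-2n_3}MM^\dagger$. The powers of $MM^\dagger/y_3^2$ converge order by order to the projector on the heaviest state. That projector is therefore in the algebra.

The cofactor matrix gives the same conclusion for the lightest state, and completeness gives it for the middle one. Thus $L_{ik}+L_{kk}\ge\ell_{ik}$.

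The hypotheses give $L_{11}=L_{33}=0$. Unless $\ell\equiv0$, one of $\ell_{12},\ell_{23}$ is positive, and unitarity then gives $L_{22}=0$. ∎

A useful special case is the following. Let $Z_{ij}=\eta_i+\zeta_j$ satisfy
$$
Z_{ii}=n_i,\qquad Z_{ij}\le n_1,\qquad N_{ij}\ge n_3+|Z_{ij}-n_3|.
$$
The rescaled cofactors have orders at least $n_1-Z_{ij}\ge0$. Lemma 3 then gives $L_{ik}\ge|\eta_i-\eta_k|$ and $R_{jl}\ge|\zeta_j-\zeta_l|$.

Consequently, a matrix bounded by $\epsilon^{Z_{ij}+{\rm const}}$ obeys the same bound in the mass basis. For $Z=X$ this is the standard FN estimate [1,2].

### B.2 Quarks

In all five models the down matrix has $N_{ij}\ge X_{ij}$, with equality in columns 2 and 3 and in at least one entry of column 1. Its singular values therefore obey Eq. (4). At leading order $V_L^d$ is fixed by columns 2 and 3, exactly as in the conventional FN model.

We find below that $L^u_{ik}\ge|w_i-w_k|$ in each model. Since the two sectors have independent coefficients, the CKM orders follow.

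In Models II, I and U the up matrix has the same structure as the down matrix, so we use $Z=X$ in both sectors. These three models work for all exponents allowed in Eq. (4).

**Model II** ($\Delta>2T$). The matrices $M_1^u$ and $M_2^d$ have orders $X_{ij}+\Delta+T$ and $X_{ij}+\Delta-T$. Hence $K\ge\Delta-2T$, with equality by (A8).

**Model I.** The charges are
$$
Q\,(-3,-2,0),\qquad\bar U\,(n_u+3,\ 2-n_c,\ 0),\qquad\bar D\,(-n_b-1,\ -n_b,\ -n_b).
$$
In columns 2 and 3, where $X_{ij}\le n_c+1$, the matrix $Y_1^u$ has orders $\Delta-X_{ij}$. Every other entry of $Y_1^{u,d}$ is smaller than the corresponding entry of $Y_2^{u,d}$ by $\epsilon^\Delta$.

Thus $Y_1$ has orders at least $X_{ij}+\Delta-2n_c-2$, both before and after rotation. Lemma 2(i) shows that the $uc$ entry attains this order.

**Model U.** Start from Model II at $T=0$ and set $H(\bar U_1)=-n_u-3-\Delta$. The orders of $M_1^u$ exceed $X$ by $(0,2,6)$ in column 1 and by $\Delta$ elsewhere.

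Rotating the $(1,1)$ entry into any other position $(k,l)$ adds an excess of at least $2(w_1-w_k)+2(\omega_1-\omega_l)\ge2$. Thus $K\ge2$, with equality by Lemma 2(ii). The $u$ mass comes from $\Phi_1$, while the $c$ and $t$ masses come from $\Phi_2$.

Models I and U prove part (c) of the Theorem.

**Model II′** (benchmark, $T\le1$, $\Delta\ge7$). The matrix $M_2^d$ has orders at least $X_{ij}+T+\Delta-4$. In the up sector take $Z_{ij}=H(Q_i)+H(\bar U_j)$, which lies between $-3$ and $7$. The special case of Lemma 3 applies, and $M_1^u$ has orders
$$
T+\Delta+Z_{ij}\ge X_{ij}+T+\Delta-4.
$$
Together with (A11), this gives $K=\Delta-4$.

**Model C** (benchmark, $T=0$, $\Delta\ge9$). The matrix $M_1^d$ has orders at least $X_{ij}+\Delta-8$. In the up sector, the orders of $M$ and of $\epsilon^{-3}{\rm cof}\,M$ are
$$
\begin{pmatrix}7&12&3\\16&3&6\\10&9&0\end{pmatrix},\qquad
\begin{pmatrix}0&13&10\\9&4&13\\3&10&7\end{pmatrix},
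$$
and the determinant has order 10. For the index pairs $(12,13,23)$ and their transposes, Lemma 3 gives $L\ge(9,3,6)$ and $R\ge(13,10,9)$.

Column 2 of $M_1^u$ has orders $(12,3,9)$. It contributes to $(\hat M^u_1)_{kl}$ at order at least $(12,3,9)_k+(13,0,9)_l$. This supplies the charm mass, and is at least $X_{kl}+8$ in every other position.

The other two columns have orders at least $X_{ij}+\Delta-6$. Hence $K\ge\min(8,\Delta-8)$.

### B.3 Leptons

Let $\ell_{ij}=\Delta$ if $a_i\ne a_j$, and $\ell_{ij}=0$ otherwise. The charges (11) give
$$
N^a_{ij}=n_j+\ell_{ij}+\Delta(1-\delta_{a,a_j}).
$$
The rescaled mass and cofactor matrices have orders at least $n_j-n_3+\ell_{ij}$ and $n_1-n_j+\ell_{ij}$. By Lemma 3,
$$
L_{ik}\ge\ell_{ik},\qquad R_{jl}\ge|n_j-n_l|+\ell_{jl}.
$$

Let $P={\rm diag}(\delta_{a_j,1})$. The matrix $M_1-MP$ has orders at least $n_j+\ell_{ij}+\Delta$, and these rotations preserve that bound. In the mass basis $MP$ becomes $\hat MV_R^\dagger PV_R$, where
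$$
(V_R^\dagger PV_R)_{kl}-P_k\delta_{kl}=\sum_j(P_j-P_k)(V_R)^*_{jk}(V_R)_{jl}.
$$
Only terms with $a_j\ne a_k$ contribute, so the sum has order at least $|n_k-n_l|+\Delta$. Therefore
$$
\operatorname{ord}(\hat M_1-\hat MP)_{kl}\ge\Delta+\min\big(n_l+\ell_{kl},\ n_k+|n_k-n_l|\big)\ge\Delta+n_l.
$$
With Eq. (3), this proves Eqs. (12) and (13).

## References

[1] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277.

[2] M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B398 (1993) 319; Nucl. Phys. B420 (1994) 468.

[3] A. Antaramian, L. J. Hall and A. Rašin, hep-ph/9206205. See also T. P. Cheng and M. Sher, Phys. Rev. D35 (1987) 3484.

[4] S. L. Glashow and S. Weinberg, Phys. Rev. D15 (1977) 1958; E. A. Paschos, Phys. Rev. D15 (1977) 1966.

[5] A. Dery and Y. Nir, arXiv:1612.05219.

[6] N. Bernal, M. Losada, Y. Nir and Y. Shpilman, arXiv:2307.11813.

[7] M. Fedele, A. Mastroddi and M. Valli, arXiv:2009.05587; C. Cornella, D. Curtin, E. T. Neil and J. O. Thompson, arXiv:2306.08026.

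[8] P. M. Ferreira and J. P. Silva, arXiv:1012.2874; H. Serôdio, arXiv:1307.4773.

[9] L. J. Hall, H. Murayama and N. Weiner, Phys. Rev. Lett. 84 (2000) 2572.

[10] M. Misiak et al., arXiv:2608.29863.

[11] A. Peñuelas and A. Pich, arXiv:1710.02040; F. J. Botella, F. Cornet-Gomez and M. Nebot, arXiv:1803.08521.

[12] T. Abe, R. Sato and K. Yagyu, arXiv:1705.01469.

[13] A. Dery, A. Efrati, Y. Nir, Y. Soreq and V. Susič, arXiv:1408.1371.

[14] R. D. Peccei, T. T. Wu and T. Yanagida, Phys. Lett. B172 (1986) 435; L. M. Krauss and F. Wilczek, Phys. Lett. B173 (1986) 189.

[15] Y. Nir and N. Seiberg, Phys. Lett. B309 (1993) 337.

[16] G. C. Branco, W. Grimus and L. Lavoura, hep-ph/9601383.
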